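\documentclass[a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\upshape(\roman*)}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hyp}{Hypothesis}
\renewcommand*{\thehyp}{\Alph{hyp}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cQ}{\mathcal Q}\newcommand{\sD}{\mathscr D}
\newcommand{\HS}{\mathcal H}\newcommand{\Hs}{\mathcal H_{\mathsf s}}
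\newcommand{\FS}{\mathcal F}\newcommand{\Ffin}{\mathcal F_{\mathsf{fin}}}
\newcommand{\fb}{\mathfrak b}\newcommand{\fc}{\mathfrak c}\newcommand{\fh}{\mathfrak h}
\newcommand{\IC}{\mathbb C}\newcommand{\IN}{\mathbb N}\newcommand{\IR}{\mathbb R}
\newcommand{\e}{\mathrm e}\newcommand{\dd}{\,\mathsf d}\newcommand{\dG}{\mathsf d\Gamma}
\newcommand{\chr}{\mathbf 1}\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf x}\newcommand{\bbm}{\mathbf m}\newcommand{\be}{\mathbf e}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\Hreg}{H_{\mathsf{reg}}}
\DeclareMathOperator{\ran}{ran}

\title[Renormalization of Spin Boson Models with Unbounded Interactions]{Ultraviolet Renormalization of Spin Boson Models\\ with Unbounded and Non-Commuting Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We remove the ultraviolet cutoff from a quantum system linearly coupled to a Bose field by subtracting the second order self-energy. The coupling operators may be unbounded and need not commute.
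If they grow like polynomials of degree $p$ in oscillator variables, the admissible form factors are those whose tail $\int_{\omega>\Lambda}|v|^2/\omega^2$ is at most a constant times $(\log\Lambda)^{1-p}$. We find the optimal constant and include the endpoint. Above it the resolvents can converge to zero, although $v/\omega$ is square integrable.
Commutativity is replaced by an integrability condition on commutators, which is also necessary if there are finitely many coupling operators.
For bounded interactions, this extends the convergence theorem of Hinrichs, Lampart and Valent\'in Mart\'in and gives norm resolvent convergence in all cases.
The proofs rest on a frequency-ordered dressing restricted to a suitable set of boson configurations, and on a matching estimate along a path of occupation numbers.
\end{abstract}

\maketitle

\section{Introduction}

In a generalized spin boson (GSB) model \cite{AH97}, a small quantum system emits and absorbs the quanta of a Bose field one at a time. The form factors which occur in applications are often not square integrable. One then follows Nelson \cite{Nel64}: introduce an ultraviolet cutoff, subtract the self-energy and try to pass to the limit.

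Singular form factors in GSB models have been treated in \cite{DM20,Lon22,Lon23,LL25,HLV25,ALLV25,FH26}. In these works the coupling operators are bounded and, when the self-energy diverges, subject to algebraic relations. The resulting rule is that a form factor $v$ can be renormalized if $v/\omega$ is square integrable at high frequencies. Cavity modes and anharmonic oscillators, however, couple to their environment through unbounded operators. In this article we show that the rule fails for such systems, and we determine the condition which replaces it.

\medskip
To describe the result, consider first a single coupling operator $B$ and the Hamiltonians
\begin{align}\label{eq:intro}
	H_\Lambda = S+\dG(\omega)+B^*a(v_\Lambda)+Ba^*(v_\Lambda)+B^*B\,\|\omega^{-1/2}v_\Lambda\|^2 ,
\end{align}
defined through quadratic forms as in Section~\ref{subsec:form}. Here $S\ge0$ is the energy of the small system, $\omega$ is the boson dispersion and $v_\Lambda=\chr_{\{\omega\le\Lambda\}}v$. With $b,b^*$ denoting the ladder operators of an oscillator, the examples to keep in mind are
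\begin{enumerate}
	\item[{[Ex.\,1]}] a finite-dimensional system with an arbitrary matrix $B$;
	\item[{[Ex.\,2]}] multi-photon loss, $B=b^p$, and nonlinear position coupling, $B=(b+b^*)^p$;
	\item[{[Ex.\,3]}] the parametric coupling $B=(b^*)^p$, for which each emission excites the oscillator further.
\end{enumerate}
Suppose that $\|(S+1)^{1/2}B^nu\|^2$ grows at most like $n!^p$, up to powers of $n$, for a total set of vectors $u$. Our main result, Theorem~\ref{thm:main}, then states that $H_\Lambda$ converges to a selfadjoint operator, provided that
\begin{align}\label{eq:threshold}
	\int_{\{\omega>\Lambda\}}\frac{|v|^2}{\omega^2}\dd\mu\le\frac{c_p}{(\log\Lambda)^{p-1}}\quad\text{for all large }\Lambda,
	\qquad c_p\coloneqq\frac{(p-1)^{p-1}}{1+(p-1)\e^p}.
\end{align}
For $p=1$, where $c_1=1$, this is the usual square integrability. That case covers Ex.\,1 and, with suitable $u$, also Ex.\,2 of any degree. For $p>1$, Theorem~\ref{thm:sharp} shows that $c_p$ cannot be replaced by any larger number. For instance, take $B=(b^*)^2$, $S=(b^*b)^2$, and $\omega(k)=k$, $|v(k)|^2=\alpha k/(\log k)^2$ on $[\e,\infty)$. Then $v/\omega\in L^2$ for every $\alpha$, but
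\begin{align*}
	H_\Lambda\ \text{converges in the norm resolvent sense}\quad&\text{if }\alpha\le\tfrac1{4(1+\e^2)},\\
	(H_\Lambda+1)^{-1}\to0\ \text{strongly}\quad&\text{if }\alpha>\tfrac1{4(1+\e^2)}.
\end{align*}

The theorem applies to general operator-valued interactions $V(k)$ in place of $v(k)B$. Their commutators only have to satisfy a condition of the form
\begin{align}\label{eq:commintro}
	\iint_{\{\omega>1\}^2}\frac{|[V(k),V(k')]|^2}{\omega(k)\,\omega(k')\max\{\omega(k),\omega(k')\}}\dd\mu(k)\dd\mu(k')<\infty .
\end{align}
If $V$ is built from finitely many coupling operators, then \eqref{eq:commintro} is necessary as well (Theorem~\ref{thm:nec}). For finite-dimensional systems we thus characterize the interactions for which the self-energy counterterm produces a limit.

The method is as follows. The form of $H_\Lambda$ is a sum of squares, and we show that a selfadjoint limit exists exactly if the same expression without cutoff is densely defined. The natural vectors in its domain have $n$-boson components $(-1)^n\prod_iV(k_i)u/\omega(k_i)$, with the factors ordered by frequency. For $p>1$ they need not be normalizable. We therefore keep only those configurations in which, roughly, the $j$-th lowest frequency exceeds $\e^{\lambda j}$. The energy cost of this truncation can be made finite under \eqref{eq:threshold}. In the other direction, we connect the vacuum to states with very many bosons by a path of occupation numbers, along which the suitably weighted amplitudes of any vector of finite energy are almost constant. The two arguments lead to the same constant.

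\medskip
We now relate these statements to earlier work.

Our starting point is the theorem of Hinrichs, Lampart and Valent\'in Mart\'in \cite[Theorem~2.5]{HLV25}. It treats bounded interactions whose ultraviolet part is a commuting sum of a normal and a 2-nilpotent one. It gives strong resolvent convergence, and norm resolvent convergence under additional assumptions. Alvarez, Lill, Lonigro and Valent\'in Mart\'in \cite{ALLV25} proved norm resolvent convergence for finitely many commuting matrices and a massive field. Both convergence results are contained in Theorem~\ref{thm:main}\,(iii). Unlike \cite{HLV25}, we describe the limit by its quadratic form and do not give a formula for its operator domain.

Writing the renormalized Hamiltonian as a square and testing it on dressed vacua is the approach of \cite{ALLV25}, where it is traced back to Glimm and Jaffe. Our ordered products reduce to their exponential dressing in the commuting case, and have the form of continuous matrix product states \cite{VC10}. The truncation of the dressing and the obstruction beyond \eqref{eq:threshold} have, as far as we know, no counterpart in the literature on these models. Singular quadratic Hamiltonians, which are related to the case $p=1$, are studied in \cite{Gam25}. Wave function renormalization, which changes the Hilbert space, is developed in \cite{FHV25,FHV26}. We remain in Fock space and only use the counterterm in \eqref{eq:intro}.

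\subsection*{Structure of the Article}
Section~\ref{sec:model} defines the models and states the results. Section~\ref{sec:forms} reduces renormalizability to the density of a form domain. In Section~\ref{sec:dressing} we construct the dressed states and prove Theorem~\ref{thm:main}. The negative results and the application to oscillators are proved in Section~\ref{sec:nonren}.

\section{Model and Results}\label{sec:model}

The field and the small system are subject to the following standing assumptions.
\begin{hyp}
	$(\cM,\mu)$ is a $\sigma$-finite measure space and $\omega:\cM\to(0,\infty)$ is measurable.
\end{hyp}
\begin{hyp}
	$\Hs$ is a Hilbert space, $S\ge0$ is a selfadjoint operator on $\Hs$, and $\cD\subset\sD(S^{1/2})$ is a dense subspace of $\Hs$.
\end{hyp}
We fix $\kappa>0$. For a function $f$ on $\cM$ we write $f_\Lambda\coloneqq\chr_{\{\omega\le\Lambda\}}f$, $f_\le\coloneqq f_\kappa$ and $f_>\coloneqq f-f_\kappa$. As in \cite{HLV25}, $\fb_s$ is the space $L^2(\cM,\omega^{-s}\mu)$ of scalar or $\cB(\Hs)$-valued functions. Similarly, $\fc$ is the space of measurable functions on $\cM^2$ with
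\[
	\|\gamma\|_\fc^2\coloneqq\iint_{\{\omega>\kappa\}^2}\frac{\|\gamma(k,k')\|^2}{\omega(k)\,\omega(k')\max\{\omega(k),\omega(k')\}}\dd\mu(k)\dd\mu(k')<\infty .
\]

\subsection{Fock Space Calculus}
We use the configuration picture \cite{Gui72} of the Fock space $\FS$ over $L^2(\cM,\mu)$, so that
\[
	\HS\coloneqq\Hs\otimes\FS=\bigoplus_{n\ge0}L^2_{\mathsf{sym}}\big(\cM^n,\tfrac1{n!}\mu^{\otimes n};\Hs\big).
\]
A configuration is an unordered tuple $\eta=(k_1,\ldots,k_n)$. We write $|\eta|=n$ and $\int\dd\eta=\sum_n\frac1{n!}\int\dd\mu^{\otimes n}$, and denote adding and removing a point by $\eta\cup k$ and $\eta\setminus k$. Then
\begin{align}\label{eq:mecke}
	\int\sum_{k\in\eta}F(k,\eta\setminus k)\dd\eta=\iint F(k,\eta)\dd\eta\dd\mu(k).
\end{align}
The usual operators act as
\begin{align*}
	(a_k\psi)(\eta)&=\psi(\eta\cup k),&(a^*(f)\psi)(\eta)&=\sum_{k\in\eta}f(k)\psi(\eta\setminus k),\\
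	(\dG(f)\psi)(\eta)&=\sum_{k\in\eta}f(k)\psi(\eta),&(\Gamma(f)\psi)(\eta)&=\prod_{k\in\eta}f(k)\,\psi(\eta).
\end{align*}
By \eqref{eq:mecke}, $\|\dG(f)^{1/2}\psi\|^2=\int f(k)\|a_k\psi\|^2\dd\mu(k)$ for $f\ge0$. We put $P_\Lambda\coloneqq\Gamma(\chr_{\{\omega\le\Lambda\}})$. The space $\Ffin$ consists of all $\Phi\in\FS$ with finitely many bosons and $P_\Lambda\Phi=\Phi$ for some $\Lambda$. It is dense in $\FS$.

Let $\cL$ be the algebra of linear maps $B:\cD\to\cD$ whose adjoint is defined on $\cD$ and leaves $\cD$ invariant. An \emph{interaction} is a map $V:\cM\to\cL$ such that, for all $u\in\cD$, $n\in\IN$ and $\Lambda>0$, the functions $V(k)^*u$ and $V(k_n)\cdots V(k_1)u$ are strongly measurable and
\[
	\int_{\{\omega\le\Lambda\}}\big(\|V(k)u\|^2+\|V(k)^*u\|^2\big)\,\omega(k)^{-1}\dd\mu(k)<\infty .
\]
We set $[V,V](k,k')\coloneqq[V(k),V(k')]$. We say that $V$ is of \emph{finite type} if $V=\sum_jv_jB_j$ is a finite sum with linearly independent $B_j\in\cL$ and scalar functions $v_j$ such that $(v_j)_\Lambda\in\fb_1$ for all $\Lambda$. In this case $V$ and $[V,V]$ take values in a finite-dimensional subspace of $\cL$, and $|\cdot|$ denotes any norm on it.

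\subsection{The Quadratic Form and the UV-Regular Hamiltonian}\label{subsec:form}
We define the operator
\[
	(D_V\psi)(k)=\omega(k)^{1/2}a_k\psi+\omega(k)^{-1/2}V(k)\psi
\]
from $\HS$ to $L^2(\cM;\HS)$ on its maximal domain. That is, $\psi\in\sD(D_V)$ and $D_V\psi=\xi$ if $\xi\in L^2(\cM;\HS)$ and, for each $u\in\cD$ and almost all $(k,\eta)$,
\begin{align}\label{eq:D}
	\ip{u,\xi(k,\eta)}=\omega(k)^{1/2}\ip{u,\psi(\eta\cup k)}+\omega(k)^{-1/2}\ip{V(k)^*u,\psi(\eta)} .
\end{align}
All three terms are square integrable on sets where $\omega(k)$ and $|\eta|$ are bounded. Hence \eqref{eq:D} is equivalent to
\begin{align}\label{eq:Dweak}
	\ip{f\otimes u\otimes\Phi,\xi}=\Big\langle u\otimes a^*(\omega^{1/2}f)\Phi+\Big(\int\omega^{-1/2}f\,V^*u\dd\mu\Big)\otimes\Phi,\ \psi\Big\rangle
\end{align}
for all $u\in\cD$, $\Phi\in\Ffin$ and $f\in L^2(\cM)$ with $f=f_\Lambda$ for some $\Lambda$. In particular $D_V$ is closed, and so is the form
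\[
	q_V(\psi)\coloneqq\|S^{1/2}\psi\|^2+\|D_V\psi\|^2,\qquad\psi\in\cQ_V\coloneqq\sD(S^{1/2}\otimes1)\cap\sD(D_V).
\]
Let $H(S,V)\ge0$ be the associated selfadjoint operator on the closure of $\cQ_V$. Following \cite{Sim78}, we extend $(H(S,V)+1)^{-1}$ by zero on $\cQ_V^\perp$ and call the result $R_V$. With $\|\psi\|_V^2\coloneqq q_V(\psi)+\|\psi\|^2$, we have
\begin{align}\label{eq:var}
	\ip{\phi,R_V\phi}=\max_{\psi\in\cQ_V}\big(2\operatorname{Re}\ip{\phi,\psi}-\|\psi\|_V^2\big).
\end{align}
The unique maximizer is $R_V\phi$, and $\|R_V\phi\|_V\le\|\phi\|$.

We call $V$ \emph{regular} if $\int(1+\omega^{-1})\|Vu\|^2\dd\mu<\infty$ for all $u\in\cD$. Then $\cQ_V$ contains the algebraic tensor product of $\cD$ and $\Ffin$. Expanding the square shows that there $q_V$ is the form of
\begin{align}\label{eq:Hreg}
	\Hreg(S,V)+\ip{V,V}_{\fb_1}\coloneqq\Big(S+\dG(\omega)+\int\big(V(k)^*a_k+V(k)a_k^*\big)\dd\mu(k)\Big)+\int\frac{V^*V}{\omega}\dd\mu .
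\end{align}
So $H(S,V)$ is a selfadjoint realization on $\HS$ of the GSB Hamiltonian with its self-energy subtracted.

It is the standard realization whenever $S$ controls the coupling. Indeed, suppose that $\cD$ is a core for $S^{1/2}$ and put
\[
	\|V\|_S^2\coloneqq\sup\Big\{\int\omega^{-1}\|Vu\|^2\dd\mu\ \Big|\ u\in\cD,\ \|(S+1)^{1/2}u\|\le1\Big\}.
\]
If $V,W$ are interactions with $\|V-W\|_S<\infty$, then $u\mapsto\omega^{-1/2}(V-W)u$ extends continuously to $\sD(S^{1/2})$, and \eqref{eq:D} gives
\begin{align}\label{eq:relbound}
	\cQ_V=\cQ_W,\qquad\|D_V\psi-D_W\psi\|\le\|V-W\|_S\,\|(S+1)^{1/2}\psi\|.
\end{align}
Taking $W=0$, we see that for $\|V\|_S<\infty$ the space $\cQ_V$ is the form domain of $S+\dG(\omega)$. If $S$ is bounded and $V\in\fb_0\cap\fb_1$, then $H(S,V)$ is the operator \eqref{eq:Hreg} on $\sD(\dG(\omega))$.

\subsection{Renormalization of Unbounded Interactions}
A \emph{cutoff} for $V$ is a sequence of measurable functions $\chi_n:\cM\to\IC$ such that $|\chi_n|\le1$, $\chi_n\to1$ almost everywhere and each $\chi_nV$ is regular. An example is $\chi_n=\chr_{\{\omega\le n\}}$. The next statement needs no further assumption on $V$ and is proved in Section~\ref{subsec:strong}.

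\begin{prop}\label{prop:limit}
	For every interaction $V$ and every cutoff, $(H(S,\chi_nV)+1)^{-1}$ converges strongly to $R_V$. Hence $H(S,\chi_nV)$ converges in the strong resolvent sense to a selfadjoint operator on $\HS$ if and only if $\cQ_V$ is dense, and the limit is then $H(S,V)$.
\end{prop}

Accordingly, we call $V$ \emph{renormalizable} if $\cQ_V$ is dense. Our criterion involves the growth of products of the $V(k)$ on individual vectors.

\begin{defn}\label{def:adm}
	A vector $u\in\cD$ is \emph{admissible} for $V$ if there are $p\ge1$, $C>0$, a function $v\ge0$ and a symmetric function $0\le\gamma\in\fc$ such that the following holds with $w_n\coloneqq C(n+1)^Cn!^p$.
	\begin{enumerate}[label=\upshape(\alph*)]
		\item $v_\Lambda\in\fb_1$ for all $\Lambda$, and $v$ satisfies \eqref{eq:threshold}.
		\item For all $n\ge0$ and almost all $k_1,\ldots,k_n\in\cM$,
		\[\|(S+1)^{1/2}V(k_n)\cdots V(k_1)u\|^2\le w_n\prod_{l}v(k_l)^2 .\]
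		\item For all $1\le i<n$ and almost all $k_1,\ldots,k_n\in\{\omega>\kappa\}$,
		\[\|V(k_n)\cdots V(k_{i+2})[V(k_{i+1}),V(k_i)]V(k_{i-1})\cdots V(k_1)u\|^2\le w_n\,\gamma(k_i,k_{i+1})^2\prod_{l\ne i,i+1}v(k_l)^2 .\]
	\end{enumerate}
	The data $p,C,v,\gamma$ may depend on $u$.
\end{defn}

The following is the main result of this article.

\begin{thm}\label{thm:main}
	Let $V$ be an interaction whose admissible vectors span a dense subspace of $\Hs$.
	\begin{enumerate}
		\item $V$ is renormalizable. Thus $H(S,V)$ is selfadjoint and non-negative on $\HS$, and $H(S,\chi_nV)\to H(S,V)$ in the strong resolvent sense for every cutoff.
		\item The convergence holds in the norm resolvent sense if $S$ has compact resolvent, $\cD$ is a core for $S^{1/2}$, and $V$ is of finite type with $S^{1/2}$-bounded $B_j$.
		\item Let $S$ be bounded and $\cD=\Hs$. The assumption of the theorem holds whenever $V_\le\in\fb_1$, $V_>\in\fb_2$ and $[V,V]\in\fc$. In this case
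		\[\Hreg(S,V_n)+\ip{V_n,V_n}_{\fb_1}\longrightarrow H(S,V)\]
		in the norm resolvent sense for every sequence $(V_n)\subset\fb_0\cap\fb_1$ such that $V_{n,\le}\to V_\le$ in $\fb_1$, $V_{n,>}\to V_>$ in $\fb_2$ and $[V_n,V_n]\to[V,V]$ in $\fc$.
	\end{enumerate}
\end{thm}

\begin{rem}
	Under the assumptions of \cite[Theorem~2.5]{HLV25}, $[V,V]$ and $[V_n,V_n]$ vanish on $\{\omega>\kappa\}^2$, so (iii) applies. The counterterm used there differs from ours by the norm convergent sequence $\ip{V_{n,\le},V_{n,\le}}_{\fb_1}$. Neither this nor the addition of a bounded symmetric operator on $\HS$ affects norm resolvent convergence. The convergence in that theorem therefore always holds in the norm resolvent sense. Note also that $\|[V,V]\|_\fc\le2\|V_>\|_{\fb_{3/2}}^2$, so the commutator condition only matters for $V_>\notin\fb_{3/2}$.
\end{rem}

Theorem~\ref{thm:main} is proved in Sections~\ref{subsec:states} and~\ref{subsec:norm}.

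\subsection{Non-Renormalizability and Optimality}
Our first converse statement concerns the commutator condition.

\begin{thm}\label{thm:nec}
	If $V$ is of finite type and renormalizable, then $|V_>|\in\fb_2$ and $|[V,V]|\in\fc$.
\end{thm}

The second concerns the constant $c_p$. Its hypothesis is dual to Definition~\ref{def:adm}\,(b).

\begin{thm}\label{thm:sharp}
	Let $V=vB$ be of finite type and let $p>1$. Assume that $u_0,u_1,\ldots\in\cD$ satisfy $B^*u_{n+1}=u_n$ and $\limsup_n(n!^p\|u_n\|^2)^{1/n}\le1$. If
	\[
		\liminf_{\Lambda\to\infty}\,(\log\Lambda)^{p-1}\int_{\{\omega>\Lambda\}}\frac{|v|^2}{\omega^2}\dd\mu>c_p,
	\]
	then $R_V(u_0\otimes\Phi)=0$ for all $\Phi\in\FS$. In particular, if $u_0\neq0$, then $V$ is not renormalizable, whatever $S$ is.
\end{thm}

\begin{rem}
	For real $p>1$, let $\cD$ be the span of an orthonormal basis $(e_n)_{n\ge0}$, and let $S=0$ and $Be_n=(n+1)^{p/2}e_{n+1}$. Then $\|B^ne_j\|^2=((n+j)!/j!)^p$, so all $e_j$ are admissible under \eqref{eq:threshold}. Theorem~\ref{thm:sharp} applies with $u_n=n!^{-p/2}e_n$. Hence $c_p$ is optimal in Theorem~\ref{thm:main} for every $p>1$.
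\end{rem}

We finally specialize to oscillators. Let $\Hs=L^2(\IR^d;\IC^N)$, where $d=0$ is allowed, and let $\cD$ be the Schwartz space. By a \emph{polynomial} we mean a polynomial in the ladder operators $b_1,b_1^*,\ldots,b_d,b_d^*$ with matrix coefficients.

\begin{cor}\label{cor:poly}
	Let $S\ge0$ act on $\cD$ as a polynomial, and let $V$ be of finite type with polynomials $B_j$ of degree at most $p\in\IN$.
	\begin{enumerate}
		\item If $p=1$, and in particular if $d=0$, then $V$ is renormalizable if and only if $|V_>|\in\fb_2$ and $|[V,V]|\in\fc$.
		\item If $\int_{\{\omega>\Lambda\}}|V|^2\omega^{-2}\dd\mu=o((\log\Lambda)^{1-p})$, for example if $|V_>|\in\fb_s$ for some $s<2$, then $V$ is renormalizable if and only if $|[V,V]|\in\fc$.
		\item Let $d=N=1$, and let $V=v\,b^p$ or $V=v\,(b+b^*)^p$. Then $V$ is renormalizable if and only if $v_>\in\fb_2$.
		\item Let $d=N=1$, $p\ge2$ and $V=v\,((b^*)^p+B_0)$ with $\deg B_0<p$. Put
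		\[\rho(\Lambda)\coloneqq p^p(\log\Lambda)^{p-1}\int_{\{\omega>\Lambda\}}|v|^2\omega^{-2}\dd\mu .\]
		If $\limsup_{\Lambda\to\infty}\rho(\Lambda)<c_p$, then $V$ is renormalizable. For $B_0=0$ it suffices that $\rho(\Lambda)\le c_p$ for large $\Lambda$. If $\liminf_{\Lambda\to\infty}\rho(\Lambda)>c_p$, then $R_V=0$.
	\end{enumerate}
\end{cor}

\begin{rem}
	We do not decide the cases in which $\rho$ oscillates around $c_p$ or tends to it from above, nor the endpoint for $B_0\ne0$. The negative statements refer to the counterterm $\ip{V,V}_{\fb_1}$ and make no claim about other renormalization schemes.
\end{rem}

\section{Quadratic Forms and Removal of the Cutoff}\label{sec:forms}
This section collects the properties of $q_V$ which do not depend on a dressing. We prove Proposition~\ref{prop:limit}, derive some norm estimates for $R_V$, and introduce an ordering of the momentum space.

\subsection{Strong Resolvent Convergence}\label{subsec:strong}
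A cutoff in the interaction can be matched by a contraction of the state.

\begin{lem}\label{lem:contr}
	If $|\chi|\le1$ and $\psi\in\cQ_V$, then $\Gamma(\chi)\psi\in\cQ_{\chi V}$ and $q_{\chi V}(\Gamma(\chi)\psi)\le q_V(\psi)$.
\end{lem}
\begin{proof}
	By \eqref{eq:D}, $(D_{\chi V}\Gamma(\chi)\psi)(k)=\chi(k)\Gamma(\chi)(D_V\psi)(k)$. Moreover, $\Gamma(\chi)$ is a contraction which commutes with $S$.
\end{proof}

This supplies the recovery sequence for convergence of the forms in the sense of Mosco \cite{Mos94}. We include the short argument.

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:limit}}]
	Fix $\phi\in\HS$ and let $J_W(\psi)\coloneqq q_W(\psi)+\|\psi-\phi\|^2$. By \eqref{eq:var}, $R_W\phi$ is the unique minimizer of $J_W$. Put $\psi_n\coloneqq R_{\chi_nV}\phi$. Since $\|\psi_n\|_{\chi_nV}\le\|\phi\|$, every subsequence has a further subsequence along which $\psi_n$, $S^{1/2}\psi_n$ and $D_{\chi_nV}\psi_n$ converge weakly. Let $\psi$ be the limit of $\psi_n$. By dominated convergence we can pass to the limit in \eqref{eq:Dweak}. Thus $\psi\in\cQ_V$, and the other two limits are $S^{1/2}\psi$ and $D_V\psi$. Along the subsequence,
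	\[
		q_V(\psi)\le\liminf q_{\chi_nV}(\psi_n),\qquad\|\psi-\phi\|\le\liminf\|\psi_n-\phi\|.
	\]
	On the other hand, Lemma~\ref{lem:contr} and the strong convergence $\Gamma(\chi_n)\to1$ give
	\[
		\limsup J_{\chi_nV}(\psi_n)\le\limsup J_{\chi_nV}(\Gamma(\chi_n)R_V\phi)\le J_V(R_V\phi)\le J_V(\psi).
	\]
	It follows that $\psi=R_V\phi$ and $\|\psi_n-\phi\|\to\|\psi-\phi\|$. Hence $\psi_n\to R_V\phi$ in norm.

	If $\cQ_V$ is dense, this is strong resolvent convergence to $H(S,V)$. Conversely, a selfadjoint strong resolvent limit $H$ is non-negative and satisfies $(H+1)^{-1}=R_V$, see \cite[Theorems~VIII.20 and~VIII.24]{RS72}. Then $\cQ_V^\perp=\ker R_V=\{0\}$.
\end{proof}

\subsection{Comparison of Resolvents}
All our norm estimates come from the following consequence of \eqref{eq:var}.

\begin{lem}\label{lem:compare}
	Consider two closed non-negative forms with form norms $\|\cdot\|_1,\|\cdot\|_2$ and resolvents $R_1,R_2$ as in \eqref{eq:var}. Suppose that for every $\psi$ with $\|\psi\|_1\le1$ there is $\psi'$ with $\|\psi'-\psi\|\le\delta$ and $\|\psi'\|_2\le\|\psi\|_1+\delta$. Then $R_1\le R_2+5\delta$.
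\end{lem}
\begin{proof}
	Since $R_1\le1$, we may assume $\delta\le1$. Let $\|\phi\|=1$ and $\psi=R_1\phi$. Then $\|\psi'\|_2^2\le\|\psi\|_1^2+3\delta$, and inserting $\psi'$ in \eqref{eq:var} gives $\ip{\phi,R_2\phi}\ge\ip{\phi,R_1\phi}-5\delta$.
\end{proof}

\begin{lem}\label{lem:bounds}
	Let $\cD$ be a core for $S^{1/2}$, let $V,W$ be interactions, and put $\delta_\Lambda(V)\coloneqq\Lambda^{-1/2}+\|\omega^{-1/2}(V-V_\Lambda)\|_S$.
	\begin{enumerate}
		\item $\|R_V-R_W\|\le5\|V-W\|_S$.
		\item $\|(1-P_\Lambda)\psi\|\le\delta_\Lambda(V)\|\psi\|_V$ for $\psi\in\cQ_V$.
		\item If $|\chi|\le1$ and $\chi=1$ on $\{\omega\le\Lambda\}$, then $R_V\le R_{\chi V}+10\,\delta_\Lambda(V)$.
	\end{enumerate}
\end{lem}
\begin{proof}
	For (i), use \eqref{eq:relbound} and Lemma~\ref{lem:compare} with $\psi'=\psi$, in both directions. For (ii), note that $\|(1-P_\Lambda)\psi\|^2\le\int_{\{\omega>\Lambda\}}\|a_k\psi\|^2\dd\mu(k)$ and $a_k\psi=\omega(k)^{-1/2}(D_V\psi)(k)-\omega(k)^{-1}V(k)\psi$. For (iii), take $\psi'=\Gamma(\chi)\psi$. Then $\|\psi'-\psi\|\le2\|(1-P_\Lambda)\psi\|$, so (ii) and Lemmas~\ref{lem:contr} and~\ref{lem:compare} apply.
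\end{proof}

\subsection{Ordering the Bosons by Frequency}\label{subsec:order}
Level sets of $\omega$ may have positive measure. To break such ties, consider $\cM\times[0,1]$ with the product of $\mu$ and Lebesgue measure, and let $\omega$ and $V$ be independent of the new variable $z$. Let $\iota$ be the isometry which regards $\psi\in\HS$ as a function independent of the new variables. Its adjoint integrates them out. By \eqref{eq:D}, both $\iota$ and $\iota^*$ map form domain into form domain without increasing the form norm. By \eqref{eq:var}, the resolvent $\widetilde R_V$ of the enlarged model therefore satisfies
\[
	R_V=\iota^*\widetilde R_V\iota .
\]
Thus injectivity of $\widetilde R_V\ge0$, its vanishing on all vectors $u_0\otimes\Phi$, and bounds on $\|\widetilde R_V-\widetilde R_W\|$ carry over to the original model. The hypotheses of our theorems are unaffected. \emph{In the proofs of Theorem~\ref{thm:main}\,(i), (iii) and Theorem~\ref{thm:sharp} we work with the enlarged space and call it $\cM$ again.}

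The measure $\mu$ then has no atoms. We write $k\prec k'$ if $(\omega,z)$ is lexicographically smaller at $k$ than at $k'$. Almost every pair is comparable. If $\nu$ is a finite measure whose $\mu$-density does not depend on $z$, then
\begin{align}\label{eq:t}
	t(k)\coloneqq\nu\{k'\mid k\prec k'\}=\nu\{\omega>\omega(k)\}+(1-z)\,\nu\{\omega=\omega(k)\}
\end{align}
maps $\nu$ to Lebesgue measure on $[0,\nu(\cM)]$. This is the usual randomized distribution function, cf.\ \cite[Proposition~2.1]{Rus09}.

\section{Frequency-Ordered Dressing}\label{sec:dressing}
In this section we prove Theorem~\ref{thm:main}. Put $g\coloneqq-V/\omega$. If $\psi\in\HS$ takes values in $\cD$, then
\begin{align}\label{eq:Dg}
	(D_V\psi)(k,\eta)=\omega(k)^{1/2}\big(\psi(\eta\cup k)-g(k)\psi(\eta)\big)
\end{align}
whenever the right hand side is square integrable. For $\eta=(k_1,\ldots,k_n)$ with $k_1\prec\cdots\prec k_n$, let $g_\eta\coloneqq g(k_n)\cdots g(k_1)$, and let $g_\emptyset\coloneqq1$. Commuting $g(k)$ past the factors of higher frequency gives
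\begin{align}\label{eq:E}
	E(k,\eta)\coloneqq g_{\eta\cup k}-g(k)g_\eta=\sum_{i:\,k\prec k_i}g(k_n)\cdots g(k_{i+1})\,[g(k_i),g(k)]\,g(k_{i-1})\cdots g(k_1).
\end{align}
In each commutator, $k$ has the lower frequency. The weight which arises from \eqref{eq:Dg} is therefore $\omega(k)\cdot\omega(k)^{-2}\omega(k_i)^{-2}$, the weight of $\fc$.

\subsection{Truncation of the Boson Cloud}\label{subsec:trunc}
Let $p$, $v$ and $w_n$ be as in Definition~\ref{def:adm}. Choose $\Lambda_0>\max\{\kappa,1\}$ so large that \eqref{eq:threshold} holds for all $\Lambda\ge\Lambda_0$ and the measure $\nu\coloneqq\chr_{\{\omega>\Lambda_0\}}v^2\omega^{-2}\mu$ has mass less than one. We write $\nu_n\coloneqq\nu^{\otimes n}/n!$. The next proposition is the only place in this section where the value of $c_p$ is used.

\begin{prop}\label{prop:trunc}
	There is a measurable set $\cA\ni\emptyset$ of configurations in $\{\omega>\Lambda_0\}$, stable under the removal of points, such that
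	\[
		\alpha_n\coloneqq\nu_n(\cA),\qquad\beta_n\coloneqq\int_\cA\int_{\{k\,\mid\,\eta\cup k\notin\cA\}}\omega(k)\dd\nu(k)\dd\nu_n(\eta)
	\]
	satisfy $\sum_n(n+1)\,w_{n+2}\,(\alpha_n+\beta_n)<\infty$.
\end{prop}
\begin{proof}
	If $p=1$, we take all configurations in $\{\omega>\Lambda_0\}$. Then $\beta_n=0$ and $\alpha_n=\nu(\cM)^n/n!$, which suffices. For $p>1$ we proceed in three steps.

	\smallskip\noindent\emph{Step 1. Definition of $\cA$.} Put
	\[
		\lambda\coloneqq p-1+\e^{-p},\qquad y_*\coloneqq\frac{\e^{-p}}{p-1},\qquad A\coloneqq\frac{y_*}{(1+y_*)^p},\qquad\tau_j\coloneqq Aj^{1-p}.
	\]
	Since $1+y_*=\lambda/(p-1)$, we have $A\lambda^{p-1}=\e^{-p}(p-1)^{p-1}/\lambda=c_p$. Let $t$ be given by \eqref{eq:t}. For $\omega(k)>\Lambda_0$, \eqref{eq:threshold} yields $t(k)\le\nu\{\omega\ge\omega(k)\}\le c_p(\log\omega(k))^{1-p}$. Hence
	\begin{align}\label{eq:freq}
		t(k)>\tau_j\quad\Longrightarrow\quad\omega(k)\le\e^{\lambda j}.
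	\end{align}
	Fix $r\in\IN$. Let $\cA$ consist of the configurations in $\{\omega>\Lambda_0\}$ which, for every $j\ge r$, have at most $j-r$ points with $t>\tau_j$. This set contains $\emptyset$ and is stable under the removal of points.

	Given $n$, put $N\coloneqq n+r-1$ and label the $t$-values of an $n$-point configuration as $t_r>\cdots>t_N>0$. Membership in $\cA$ then means $t_i\le\tau_i$ for all $i$. For $r\le j\le N+1$, let $T_j\subset\IR^n$ be the set of such tuples with exactly $j-r$ entries larger than $\tau_j$, and let $|T_j|$ be its volume. In particular, $T_r$ is the set of all such tuples. If $\eta\in\cA$ and $\eta\cup k\notin\cA$, then for some $j$ the tuple of $\eta$ lies in $T_j$ and $t(k)>\tau_j$. By \eqref{eq:freq} and $\nu(\cM)<1$,
	\begin{align}\label{eq:ab}
		\alpha_n\le|T_r|,\qquad\beta_n\le\sum_{j=r}^{N+1}\e^{\lambda j}|T_j|<\infty.
	\end{align}

	\smallskip\noindent\emph{Step 2. Volumes.} The numbers $d_i\coloneqq\tau_i-\tau_{i+1}$ decrease and satisfy $A(p-1)(i+1)^{-p}\le d_i\le A(p-1)i^{-p}$. Define
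	\[
		M_j\coloneqq\Big(\frac{\e\tau_j}{m}\Big)^m\prod_{i=r}^{j-1}\e d_i,\qquad m\coloneqq N+1-j,
	\]
	where the first factor is one if $m=0$. In $T_j$, the last $m$ entries lie in $(0,\tau_j]$ and contribute a volume of at most $\tau_j^m/m!\le(\e\tau_j/m)^m$. The others satisfy $0<t_i-\tau_j\le d_i+\cdots+d_{j-1}$. So Lemma~\ref{lem:volume} gives $|T_j|\le M_j$.

	For small $j$ we use a different bound. Let $J\coloneqq\lfloor(p-1)(N+1)/p\rfloor$, and assume that $n$ is so large that $J>r$. For $m=N+1-J\ge J/(p-1)$ we have $\tau_J/m\le A(p-1)J^{-p}\le d_{J-1}$. Hence Lemma~\ref{lem:volume} applies to the sequence $d_r,\ldots,d_{J-1}$ followed by $m$ copies of $\tau_J/m$, and gives $|T_r|\le M_J$. Since $T_j\subset T_r$, we conclude that
	\begin{align}\label{eq:TM}
		\max_{r\le j\le N+1}\e^{\lambda j}|T_j|\le\max_{J\le j\le N+1}\e^{\lambda j}M_j .
	\end{align}

	\smallskip\noindent\emph{Step 3. The exponential rate.} Let $J\le j\le N+1$, $m=N+1-j$ and $y\coloneqq m/j$. Then
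	\begin{gather*}
		\prod_{i=r}^{j-1}\e d_i\le C_r\frac{(\e A(p-1))^j}{(j-1)!^p},\qquad\Big(\frac{\e\tau_j}m\Big)^m=j^{-pm}\Big(\frac{\e A}y\Big)^{jy},\\
		\frac{N!}{(j-1)!}\le\exp\int_j^{j+m}\log s\dd s=j^m\e^{j((1+y)\log(1+y)-y)},
	\end{gather*}
	with $C_r$ independent of $j$ and $N$. Consequently $N!^pM_j\le C_r\e^{j\zeta(y)}$, where
	\[
		\zeta(y)\coloneqq\log(\e A(p-1))+p(1+y)\log(1+y)-py+y\log(\e A/y).
	\]
	The derivative $\zeta'(y)=\log(A(1+y)^p/y)$ is strictly decreasing on $(0,\frac1{p-1}]$ and vanishes at $y_*<\frac1{p-1}$. Hence there is $y_1>\frac1{p-1}$ such that, for $y\in[0,y_1]$,
	\[
		\zeta(y)\le\zeta(y_*)=1+\log((p-1)y_*)-(p-1)y_*=1-p-\e^{-p}=-\lambda .
	\]
	We have $y\le(N+1-J)/J$, which tends to $\frac1{p-1}$ as $n\to\infty$. For large $n$, the right hand side of \eqref{eq:TM} is therefore at most $C_r/N!^p$, and \eqref{eq:ab} gives
	\[
		\alpha_n+\beta_n\le\frac{C_r(n+2)}{(n+r-1)!^p}\le\frac{C_r(n+2)}{n!^p\,(n+1)^{p(r-1)}} .
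	\]
	As $w_{n+2}/n!^p$ grows polynomially, the claim follows if $r$ is chosen large enough.
\end{proof}

\subsection{Dressed States}\label{subsec:states}
Given $\Lambda$, we split each configuration as $\eta=\eta'\cup\eta''$, where $\eta'$ contains the points with $\omega\le\Lambda$. The measure $\mathsf d\eta$ factorizes accordingly.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}\,(i)}]
	Let $u$ be admissible and let $\Phi\in\Ffin$ be a unit vector. By Proposition~\ref{prop:limit}, it suffices to show that $u\otimes\Phi$ lies in the closure of $\cQ_V$. With $\cA$ from Proposition~\ref{prop:trunc}, and for $\Lambda\ge\Lambda_0$ so large that $P_\Lambda\Phi=\Phi$, define
	\[
		\psi_\Lambda(\eta)\coloneqq\Phi(\eta')\,\chr_\cA(\eta'')\,g_{\eta''}u .
	\]
	Definition~\ref{def:adm}\,(b) gives $\|(S+1)^{1/2}\psi_\Lambda\|^2\le\sum_nw_n\alpha_n<\infty$. It also gives, by dominated convergence,
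	\[
		\|\psi_\Lambda-u\otimes\Phi\|^2\le\sum_{n\ge1}w_n\,\nu_n\big(\cA\cap\{\omega>\Lambda\}^n\big)\xrightarrow{\Lambda\to\infty}0 .
	\]
	It remains to check that \eqref{eq:Dg} is square integrable for $\psi=\psi_\Lambda$.

	On $\{\omega(k)\le\Lambda\}$, the two terms of \eqref{eq:Dg} have squared norms at most
	\[
		\|\dG(\omega)^{1/2}\Phi\|^2\sum_nw_n\alpha_n\qquad\text{and}\qquad\|v_\Lambda\|_{\fb_1}^2\sum_nw_{n+1}\alpha_n .
	\]
	On $\{\omega(k)>\Lambda\}$, we use that $\eta''\cup k\in\cA$ implies $\eta''\in\cA$, and write \eqref{eq:Dg} as
	\[
		\omega(k)^{1/2}\Phi(\eta')\Big(\chr_\cA(\eta''\cup k)\,E(k,\eta'')u-\chr_\cA(\eta'')\big(1-\chr_\cA(\eta''\cup k)\big)\,g(k)g_{\eta''}u\Big).
	\]
	The second term has squared norm at most $\sum_nw_{n+1}\beta_n$. For the first, \eqref{eq:E}, the Cauchy--Schwarz inequality and Definition~\ref{def:adm}\,(c) give, with $n=|\eta''|$,
	\[
		\omega(k)\|E(k,\eta'')u\|^2\le n\,w_{n+1}\sum_{k'\in\eta'',\ k\prec k'}\frac{\gamma(k,k')^2}{\omega(k)\omega(k')^2}\prod_{l\in\eta''\setminus k'}\frac{v(l)^2}{\omega(l)^2}.
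	\]
	Here $\eta''\setminus k'\in\cA$ whenever $\eta''\cup k\in\cA$. By \eqref{eq:mecke}, the first term thus has squared norm at most $\|\gamma\|_\fc^2\sum_{n\ge1}n\,w_{n+1}\alpha_{n-1}$. All these series converge by Proposition~\ref{prop:trunc}, so $\psi_\Lambda\in\cQ_V$.
\end{proof}

\subsection{Norm Resolvent Convergence}\label{subsec:norm}
Bounded interactions need no truncation, and the dressing can be applied to any vector of finite energy.

\begin{prop}\label{prop:rate}
	There is a universal constant $C$ with the following property. Let $S=0$, $\cD=\Hs$, $V_\le\in\fb_1$, $V_>\in\fb_2$ and $[V,V]\in\fc$. Then, for $\Lambda\ge\kappa$,
	\[
		\|R_V-R_{V_\Lambda}\|\le C\Big(\Lambda^{-1/2}+(1+\|V_\le\|_{\fb_1})\|V-V_\Lambda\|_{\fb_2}+\|[V,V]-[V_\Lambda,V_\Lambda]\|_\fc\Big).
	\]
\end{prop}
\begin{proof}
	Put $\eps\coloneqq\|V-V_\Lambda\|_{\fb_2}$. We may assume $\eps\le1$, since the left hand side is at most one. Lemma~\ref{lem:bounds}\,(iii) gives $R_V\le R_{V_\Lambda}+10(\Lambda^{-1/2}+\eps)$.

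	For the opposite inequality, let $\|\psi\|_{V_\Lambda}\le1$ and define $\psi'(\eta)\coloneqq g_{\eta''}\psi(\eta')$. Since $\int\|g_{\eta''}\|^2\dd\eta''\le\e^{\eps^2}$, Lemma~\ref{lem:bounds}\,(ii) applied to $V_\Lambda$ yields
	\[
		\|\psi'-\psi\|\le\|\psi'-P_\Lambda\psi\|+\|(1-P_\Lambda)\psi\|\le(\e^{\eps^2}-1)^{1/2}+\Lambda^{-1/2}.
	\]
	If $\omega(k)\le\Lambda$, then $g_{\eta''\cup k}=g_{\eta''}g(k)$. Hence \eqref{eq:Dg} gives, for almost all $(k,\eta)$,
	\[
		(D_V\psi')(k,\eta)=\chr_{\{\omega\le\Lambda\}}(k)\,g_{\eta''}(D_{V_\Lambda}\psi)(k,\eta')+\omega(k)^{1/2}E(k,\eta'')\psi(\eta').
	\]
	As in the preceding proof, \eqref{eq:E} and \eqref{eq:mecke} imply
	\[
		\iint\omega(k)\|E(k,\eta'')\|^2\dd\eta''\dd\mu(k)\le\theta^2\sum_{n\ge1}\frac{n\,\eps^{2(n-1)}}{(n-1)!}\le2\e\,\theta^2,
	\]
	where, treating $\omega(k)\le\kappa$ and $\omega(k)>\kappa$ separately,
	\[
		\theta^2\coloneqq\iint_{k\prec k',\ \omega(k')>\Lambda}\frac{\|[V(k),V(k')]\|^2}{\omega(k)\omega(k')^2}\dd\mu(k)\dd\mu(k')\le4\|V_\le\|_{\fb_1}^2\eps^2+\|[V,V]-[V_\Lambda,V_\Lambda]\|_\fc^2 .
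	\]
	Thus $\|\psi'\|_V\le\e^{\eps^2/2}\|\psi\|_{V_\Lambda}+\sqrt{2\e}\,\theta$, and Lemma~\ref{lem:compare} gives $R_{V_\Lambda}\le R_V+C(\Lambda^{-1/2}+\eps+\theta)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}\,(iii)}]
	Every vector is admissible with $p=1$, $v=\|V\|$ and $\gamma=\|[V,V]\|$. Since $S$ is bounded, it suffices to prove the convergence for $S=0$. Denote the right hand side in Proposition~\ref{prop:rate} by $\Delta_\Lambda(V)$. The proposition also applies to $V_n$. Together with Lemma~\ref{lem:bounds}\,(i), it gives
	\[
		\|R_{V_n}-R_V\|\le\Delta_\Lambda(V_n)+5\|(V_n-V)_\Lambda\|_{\fb_1}+\Delta_\Lambda(V)\xrightarrow{n\to\infty}2\Delta_\Lambda(V).
	\]
	Finally, $\Delta_\Lambda(V)\to0$ as $\Lambda\to\infty$.
\end{proof}

In the unbounded case we argue by compactness. The reduction to discrete modes is a classical device, used for spin boson models in \cite{AH97,DM20}.

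\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}\,(ii)}]
	By (i) and Theorem~\ref{thm:nec}, whose proof is independent of this section, we have $(v_j)_>\in\fb_2$. The $S^{1/2}$-boundedness gives $\|\sum_jf_jB_j\|_S\le C\sum_j\|f_j\|_{\fb_1}$ for scalar functions $f_j$. Hence $\delta_\Lambda(V)\to0$ as $\Lambda\to\infty$. Note also that $\delta_\Lambda(\chi V)\le\delta_\Lambda(V)$ for $|\chi|\le1$. We write $V_\infty\coloneqq V$.

	\smallskip\noindent\emph{Step 1. If all sets $\{\omega\le K\}$ are finite, then $\|R_{V_\Lambda}-R_V\|\to0$.}
	Let $\cK$ be the set of all $\psi$ with $\|\psi\|_{V_\Lambda}\le1$ for some $\Lambda\le\infty$. For $\psi\in\cK$ we have $\|(1-P_K)\psi\|\le\delta_K(V)$. By Lemma~\ref{lem:contr} and \eqref{eq:relbound}, we also have $\|(S+\dG(\omega)+1)^{1/2}P_K\psi\|\le1+\|V_K\|_S$. Since $S+\dG(\omega)$ has compact resolvent on $\ran P_K$, the set $\cK$ is totally bounded. The selfadjoint contractions $X_\Lambda\coloneqq R_{V_\Lambda}-R_V$ map the unit ball into $\cK-\cK$. By Proposition~\ref{prop:limit} they tend to zero strongly, and hence uniformly on that set. So $\|X_\Lambda\|^2=\|X_\Lambda^2\|\to0$.

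	\smallskip\noindent\emph{Step 2. In general, $\liminf_{\Lambda\to\infty}\|R_{V_\Lambda}-R_V\|=0$.}
	Let $\delta>0$, choose $\sigma>0$ with $\|V_\sigma\|_S\le\delta$, and put $\Lambda_i\coloneqq\sigma(1+\delta)^i$ for $i\ge0$. We modify the model twice. First, we replace $V$ by $V-V_\sigma$. Second, on each shell $\{\Lambda_i<\omega\le\Lambda_{i+1}\}$ we replace $\omega$ by $\Lambda_{i+1}$ while keeping $V/\omega$ fixed. By \eqref{eq:D}, the second change multiplies $D_V\psi$ and $D_{V_{\Lambda_i}}\psi$ pointwise by a factor in $[1,1+\delta]$. By Lemmas~\ref{lem:compare} and~\ref{lem:bounds}\,(i), each of $R_V$ and $R_{V_{\Lambda_i}}$ changes by at most $10\delta$ in total. It thus suffices to show that $\|R_{V_{\Lambda_i}}-R_V\|\to0$ in the modified model.

	Let $\fh_0\subset L^2(\cM)$ be the closed span of the restrictions of the $v_j$ to the shells. It reduces $\omega$, and $\HS\cong(\Hs\otimes\FS(\fh_0))\otimes\FS(\fh_0^\perp)$. On each shell, the term $\omega^{-1/2}V\psi$ of $D_V\psi$ has no component in $\fh_0^\perp$. Hence $q_V$ is the sum of the form of $\dG(\omega)$ on the second factor and the form of a model on the first factor, and likewise for $q_{V_{\Lambda_i}}$. In an orthonormal basis of $\fh_0$ adapted to the shells, the model on the first factor is as in Step~1. Call its resolvents $R$ and $R_i$. For $E\ge0$ we have
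	\[
		R_i(1+ER_i)^{-1}-R(1+ER)^{-1}=(1+ER_i)^{-1}(R_i-R)(1+ER)^{-1}.
	\]
	The spectral theorem for the second factor therefore gives $\|R_{V_{\Lambda_i}}-R_V\|\le\|R_i-R\|\to0$.

	\smallskip\noindent\emph{Step 3. Arbitrary cutoffs.}
	Fix $\Lambda$ and put $W_n\coloneqq V_\Lambda+\chi_n(V-V_\Lambda)$. By Lemma~\ref{lem:bounds}\,(i) and dominated convergence, $\|R_{\chi_nV}-R_{W_n}\|\to0$. Two applications of Lemma~\ref{lem:bounds}\,(iii) give
	\[R_V-10\,\delta_\Lambda(V)\le R_{W_n}\le R_{V_\Lambda}+10\,\delta_\Lambda(V).\]
	Hence $\limsup_n\|R_{\chi_nV}-R_V\|\le10\,\delta_\Lambda(V)+\|R_{V_\Lambda}-R_V\|$, and Step~2 completes the proof.
\end{proof}

\section{Proofs of Non-Renormalizability}\label{sec:nonren}
The two obstructions are of different nature. The one in Theorem~\ref{thm:nec} is visible in the sectors with at most two bosons (Section~\ref{subsec:nec}). The one in Theorem~\ref{thm:sharp} involves arbitrarily many bosons (Section~\ref{subsec:path}). In Section~\ref{subsec:poly} we deduce Corollary~\ref{cor:poly}.

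\subsection{Necessity of the Commutator Condition}\label{subsec:nec}
\begin{proof}[\textbf{Proof of Theorem~\ref{thm:nec}}]
	For $u\in\cD$ and $\psi\in\cQ_V$, consider the linear functional $\varphi(B)\coloneqq\ip{B^*u,\psi(\emptyset)}$ on $\cL$. Since $\cQ_V$ is dense, these functionals separate the points of $\cL$. On a finite-dimensional subspace, finitely many of them therefore define a norm. So it suffices to show that $\varphi(V_>)\in\fb_2$ and $\varphi([V,V])\in\fc$ for each such $\varphi$.

	Let $\xi=D_V\psi$ and $g=-V/\omega$. Equation \eqref{eq:D} with $\eta=\emptyset$ reads
	\begin{align}\label{eq:sector0}
		\varphi(g(k))=\ip{u,\psi(k)}-\omega(k)^{-1/2}\ip{u,\xi(k,\emptyset)}.
	\end{align}
	This is square integrable on $\{\omega>\kappa\}$, which proves $|V_>|\in\fb_2$.

	We may replace $u$ in \eqref{eq:sector0} by each $B_j^*u$, and thus by $g(k')^*u$. Combining the result with \eqref{eq:D} for one-point configurations, we obtain
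	\[
		\varphi(g(k')g(k))=\ip{u,\psi(k,k')}-\omega(k')^{-1/2}\ip{u,\xi(k',k)}-\omega(k)^{-1/2}\ip{g(k')^*u,\xi(k,\emptyset)} .
	\]
	The first term on the right is symmetric in $k,k'$. The other two are square integrable on $\{\omega>\kappa\}^2$ with the weight $\min\{\omega(k),\omega(k')\}$. Hence so is $\varphi([g(k'),g(k)])$, which means that $\varphi([V,V])\in\fc$.
\end{proof}

\subsection{Optimality of the Constant}\label{subsec:path}
The argument is modeled on lower bounds for capacities by means of paths, as used in the theory of metastability \cite{BdH15}. We first construct the path on a macroscopic scale.

Let $p>1$, $c>c_p$ and $\tau(\ell)\coloneqq c\,\ell^{1-p}$. Given a partition $0<\ell_0<\cdots<\ell_I=1$, put $\vartheta_i\coloneqq\tau(\ell_i)-\tau(\ell_{i+1})$ for $i<I$ and $\vartheta_I\coloneqq\tau(1)$. For $\bx=(x_0,\ldots,x_I)\in[0,\infty)^{I+1}$ with $|\bx|\coloneqq\sum_ix_i$, define the continuous function
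\[
	\Sigma(\bx)\coloneqq p|\bx|\log\frac{|\bx|}\e+\sum_{i=0}^Ix_i\log\frac{\e\vartheta_i}{x_i}.
\]

\begin{lem}\label{lem:path}
	There are a partition and a polygonal path in $[0,\infty)^{I+1}$ from $0$ to a point with $\Sigma>0$, such that $\Sigma>-\ell_i$ on every closed segment of the path on which $x_i$ is not constant.
\end{lem}
\begin{proof}
	\emph{Step 1. A continuous family of profiles.} For $\eps\in[0,1]$ and $\sigma\in(0,1/p]$, put
	\[
		\alpha\coloneqq1-\sigma+\eps(1-p\sigma),\qquad\beta\coloneqq(p-1)\sigma,\qquad f_\eps(\sigma)\coloneqq\Big(\frac\sigma c\Big)^{\frac1{p-1}}\Big(\alpha\log\frac\alpha\beta-\alpha+\beta\Big).
	\]
	With $f_\eps(0)\coloneqq0$, this function is jointly continuous on $[0,1]\times[0,1/p]$. A direct calculation gives
	\[
		(p-1)\sigma f_0'(\sigma)=\Big(\frac\sigma c\Big)^{\frac1{p-1}}(1-p\sigma)\Big(\log\frac{1-\sigma}{(p-1)\sigma}-p\Big).
	\]
	So $f_0$ is maximal at $\sigma=(1+(p-1)\e^p)^{-1}$, where it equals $(p-1)(\sigma/c)^{1/(p-1)}=(c_p/c)^{1/(p-1)}<1$. We fix $\eps>0$ such that $f_\eps\le1$ on $[0,1/p]$.

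	For $\ell\in(0,1]$, define
	\[
		\sigma(\ell)\coloneqq\frac{\ell^{\eps(p-1)}}p,\qquad N(\ell)\coloneqq\ell\Big(\frac{\sigma(\ell)}c\Big)^{\frac1{p-1}}=N(1)\,\ell^{1+\eps},\qquad n(\ell)\coloneqq(1-\sigma(\ell))N(\ell).
	\]
	These functions satisfy
	\begin{align}\label{eq:profile}
		\tau N^p=\sigma N,\qquad\ell n'=\alpha N>0,\qquad\ell|\tau'|N^p=\beta N .
	\end{align}
	Let $\ell_1\in(0,1)$ and $\ell_0\coloneqq\ell_1/2$, so that $\vartheta_0=(2^{p-1}-1)\tau(\ell_1)$. On $[\ell_1,1]$, put
	\[
		G(\ell)\coloneqq pN\log\frac N\e+\sigma N\log\frac\e{N^p}+n(\ell_1)\log\frac{\e\vartheta_0}{n(\ell_1)}+\int_{\ell_1}^\ell n'(s)\log\frac{\e|\tau'(s)|}{n'(s)}\dd s .
	\]
	The first two terms add up to $pn\log N-pN+\tau N^p$, whose derivative is $pn'\log N-|\tau'|N^p$. By \eqref{eq:profile},
	\[
		G'=n'\log\frac{\e|\tau'|N^p}{n'}-|\tau'|N^p=-f_\eps(\sigma)\ge-1 .
	\]
	Moreover, with all functions evaluated at $\ell_1$,
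	\[
		G(\ell_1)=n\log\frac{(2^{p-1}-1)\sigma}{1-\sigma}-(p-1)N=O\big(\ell_1^{1+\eps}|\log\ell_1|\big)\qquad\text{as }\ell_1\to0 .
	\]
	We fix $\ell_1$ so small that $|G(\ell_1)|+(p-1)N(\ell_1)<\ell_0$. Then
	\begin{align}\label{eq:G}
		G(\ell)\ge G(\ell_1)-(\ell-\ell_1)>\ell_0-\ell,\qquad\ell\in[\ell_1,1].
	\end{align}

	\smallskip\noindent\emph{Step 2. The vertices.} Choose $\ell_1<\cdots<\ell_I=1$ so finely that, for $1\le j<I$, both $\ell_{j+1}-\ell_j$ and the oscillation of $s\mapsto ps\log(s/\e)$ on $[N(\ell_j),N(\ell_{j+1})]$ are at most $\ell_0/2$. For $1\le j\le I$, define $\bx^{(j)}$ by
	\[
		x_0^{(j)}\coloneqq n(\ell_1),\qquad x_i^{(j)}\coloneqq n(\ell_{i+1})-n(\ell_i)\quad(1\le i<j),\qquad x_i^{(j)}\coloneqq\vartheta_iN(\ell_j)^p\quad(j\le i\le I).
	\]
	By \eqref{eq:profile}, the entries with $i\ge j$ sum to $\sigma(\ell_j)N(\ell_j)$, and $|\bx^{(j)}|=N(\ell_j)$. The function $(x,y)\mapsto x\log(\e y/x)$ is concave and homogeneous of degree one. Applying Jensen's inequality on each interval $[\ell_i,\ell_{i+1}]$ with $1\le i<j$, we find
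	\[\Sigma(\bx^{(j)})\ge G(\ell_j).\]

	\smallskip\noindent\emph{Step 3. The segments.} We join $0,\bx^{(1)},\ldots,\bx^{(I)}$ in this order. On the first segment, for $s\in[0,1]$,
	\[
		\Sigma(s\bx^{(1)})=s\Sigma(\bx^{(1)})+(p-1)N(\ell_1)\,s\log s\ge-|G(\ell_1)|-(p-1)N(\ell_1)>-\ell_0 .
	\]
	Between $\bx^{(j)}$ and $\bx^{(j+1)}$, only coordinates with $i\ge j$ change. The sum over $i$ in $\Sigma$ is concave, and the remaining term oscillates by at most $\ell_0/2$. On this segment, \eqref{eq:G} therefore gives
	\[
		\Sigma\ge\min\{G(\ell_j),G(\ell_{j+1})\}-\ell_0/2>\ell_0/2-\ell_{j+1}\ge-\ell_j .
	\]
	Finally, starting from $\bx^{(I)}$, where $\Sigma>-\ell_I$, we increase $x_I$ alone. We have $\partial\Sigma/\partial x_I=\log(\vartheta_I(n(1)+x_I)^p/x_I)$. This vanishes at the starting value $x_I=N(1)/p=n(1)/(p-1)$ and increases to infinity from there. So $\Sigma$ increases and eventually becomes positive.
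\end{proof}

We now read $L\bx$ as a list of occupation numbers, for a large parameter $L$.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:sharp}}]
	Let $\psi\in\cQ_V$ with $\|\psi\|_V\le1$, and let $\Phi\in\Ffin$ be a unit vector. It suffices to show that $\ip{u_0\otimes\Phi,\psi}=0$.

	Put $\nu\coloneqq|v|^2\omega^{-2}\mu$ and choose $c>c_p$ such that $\nu\{\omega>\Lambda\}>c(\log\Lambda)^{1-p}$ for large $\Lambda$. Take the partition and the path from Lemma~\ref{lem:path}. For large $L$ and all $i$,
	\[\nu\{\omega>\e^{L\ell_i}\}>L^{1-p}(\vartheta_i+\cdots+\vartheta_I).\]
	Since $\nu$ is $\sigma$-finite and has no atoms, we can successively choose disjoint sets $X_I,\ldots,X_0$, on which $\omega$ is bounded, such that $X_i\subset\{\omega>\e^{L\ell_i}\}$ and $\nu(X_i)=L^{1-p}\vartheta_i$. For $\bbm\in\IN_0^{I+1}$, define
	\[
		h_i\coloneqq-\frac{\chr_{X_i}v}{\nu(X_i)\,\omega},\qquad\Phi_\bbm\coloneqq\prod_ia^*(h_i)^{m_i}\Phi,\qquad F(\bbm)\coloneqq\ip{u_{|\bbm|}\otimes\Phi_\bbm,\psi}.
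	\]
	For large $L$, the vector $\Phi$ has no bosons in the sets $X_i$, so $\|\Phi_\bbm\|^2=\prod_im_i!\,\nu(X_i)^{-m_i}$.

	Since $\int\omega^{-1}h_iV^*u_{n+1}\dd\mu=-B^*u_{n+1}=-u_n$, equation \eqref{eq:Dweak} with $f=\omega^{-1/2}h_i$ gives
	\[
		F(\bbm+\be_i)-F(\bbm)=\ip{\omega^{-1/2}h_i\otimes u_{|\bbm|+1}\otimes\Phi_\bbm,D_V\psi},
	\]
	where $\be_i$ is the $i$-th unit vector. Here $\|\omega^{-1/2}h_i\|^2\le\e^{-L\ell_i}/\nu(X_i)$.

	The following asymptotics hold as $L\to\infty$, uniformly for $\bbm/L$ in a bounded set. By assumption, $\|u_{|\bbm|}\|^2$ and $\|u_{|\bbm|+1}\|^2$ are at most $\e^{o(L)}|\bbm|!^{-p}$. By Stirling's formula, in which the terms $|\bbm|\log L$ cancel,
	\[
		\log\Big(|\bbm|!^p\prod_i\frac{\nu(X_i)^{m_i}}{m_i!}\Big)=L\,\Sigma(\bbm/L)+O(\log L).
	\]
	The Cauchy--Schwarz inequality now yields
	\begin{align}\label{eq:F}
		|F(\bbm)|^2\le\e^{-L\Sigma(\bbm/L)+o(L)},\qquad|F(\bbm+\be_i)-F(\bbm)|^2\le\e^{-L(\Sigma(\bbm/L)+\ell_i)+o(L)} .
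	\end{align}

	Multiply the polygonal path by $L$, round all coordinates down, and resolve simultaneous jumps into single steps. This gives a nearest neighbor path in $\IN_0^{I+1}$ which starts at $0$ and has $O(L)$ steps. A step in direction $\pm\be_i$ only occurs where $\bbm/L$ is within $O(1/L)$ of a segment on which $x_i$ is not constant. By Lemma~\ref{lem:path}, compactness and \eqref{eq:F}, there is $\delta>0$ such that, for large $L$, each step changes $F$ by at most $\e^{-\delta L}$, and $|F|\le\e^{-\delta L}$ at the endpoint. Therefore
	\[
		|\ip{u_0\otimes\Phi,\psi}|=|F(0)|\le O(L)\,\e^{-\delta L}\xrightarrow{L\to\infty}0 .\qedhere
	\]
\end{proof}

\subsection{Polynomial Interactions}\label{subsec:poly}
\begin{proof}[\textbf{Proof of Corollary~\ref{cor:poly}}]
	The necessity statements in (i)--(iii) follow from Theorem~\ref{thm:nec}.

	Let $\cN\coloneqq\sum_ib_i^*b_i$. A polynomial of degree at most $s$ is $\cN^{s/2}$-bounded and raises $\cN$ by at most $s$. Suppose that, for some $m\ge1$ and some function $\tilde v$,
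	\begin{align}\label{eq:Nbound}
		\|V(k)u\|\le\tilde v(k)\,\|(\cN+m)^{p/2}u\|,\qquad u\in\cD .
	\end{align}
	Let $u$ be a unit eigenvector of $\cN$ with eigenvalue $j$, and choose $r\in\IN$ with $j+m\le pr$. Then
	\[
		\|V(k_n)\cdots V(k_1)u\|^2\le\prod_{l=1}^n\big(p(r+l-1)\big)^p\,\tilde v(k_l)^2=\Big(\frac{(n+r-1)!}{(r-1)!}\Big)^p\prod_{l=1}^np^p\,\tilde v(k_l)^2 .
	\]
	Applying $(S+1)^{1/2}$ costs a further fixed power of $n+1$. A commutator in place of two neighboring factors contributes at most $|[V,V]|^2$ times such a power. So conditions (b) and (c) of Definition~\ref{def:adm} hold with the functions $p^{p/2}\tilde v$ and $\gamma=|[V,V]|$.

	We can always take $\tilde v=C|V|$, and Theorem~\ref{thm:main} then gives the sufficiency in (i) and (ii). In (iv), the bound \eqref{eq:Nbound} holds with $\tilde v=|v|$ and $m=p$ if $B_0=0$. In general it holds with $\tilde v=(1+\eps)|v|$, for any $\eps>0$ and large $m$. This proves the positive statements in (iv).

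	For (iii), note that each Hermite function is annihilated by high powers of $b$. Further, $b+b^*$ is a multiple of the position operator and $S$ acts as a differential operator. Hence $\|(S+1)^{1/2}(b+b^*)^{pn}u\|$ grows at most exponentially in $n$ for $u\in C_c^\infty(\IR)$. If $v_>\in\fb_2$, we thus have in both cases a total set of vectors which are admissible with exponent one.

	It remains to prove the last statement of (iv). Let $(e_j)_{j\ge0}$ be the Hermite basis and let $\Pi_j$ be the projection onto the closed span of $e_j,e_{j+1},\ldots$. Define $Ye_j\coloneqq(j!/(j+p)!)^{1/2}e_{j+p}$, so that $b^pY=1$. Since $\deg B_0<p$, the operator $Z\coloneqq B_0^*Y$ is a finite sum of weighted shifts, each raising the index by at least one, with weights $O((1+j)^{-1/2})$. Thus $Z$ maps $\ran\Pi_j$ into $\ran\Pi_{j+1}$, and $Z\Pi_j$ has norm at most $C_s(1+j)^{-1/2}$ on each space $\sD(\cN^s)$, $s\ge0$. The Neumann series for $(1+Z)^{-1}$ therefore converges on each of these spaces. It preserves $\cD$ and $\ran\Pi_j$, and $\|(1+Z)^{-1}\Pi_j\|\to1$ as $j\to\infty$.

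	For any $u_0\in\cD$, put $u_{n+1}\coloneqq p^{p/2}Y(1+Z)^{-1}u_n$. With $B\coloneqq p^{-p/2}((b^*)^p+B_0)$, we have $B^*u_{n+1}=u_n$ and $u_n\in\ran\Pi_{pn}$. Since $\|Y\Pi_{pn}\|^2=(pn)!/(pn+p)!$, we obtain
	\[
		\|u_n\|^2\le\e^{o(n)}\frac{p^{pn}}{(pn)!}=\e^{o(n)}\,n!^{-p}.
	\]
	Theorem~\ref{thm:sharp}, applied to $V=(p^{p/2}v)B$, shows that $R_V(u_0\otimes\Phi)=0$ for all $u_0\in\cD$ and $\Phi\in\FS$. Hence $R_V=0$.
\end{proof}

\appendix
\section{A Volume Bound for Ordered Tuples}
The following elementary estimate was used in the proof of Proposition~\ref{prop:trunc}.

\begin{lem}\label{lem:volume}
	Let $d_1\ge\cdots\ge d_n>0$. Consider the set of tuples $t_1>\cdots>t_n>0$ which satisfy $t_i\le d_i+\cdots+d_n$ for $i=1$ and for all $i\ge2$ with $d_i<d_{i-1}$. Its volume is at most $\prod_{i=1}^n\e d_i$.
\end{lem}
\begin{proof}
	Put $t_{n+1}\coloneqq0$, $1/d_0\coloneqq0$ and $s_i\coloneqq t_i-t_{i+1}>0$. Summation by parts gives
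	\[
		\sum_{i=1}^n\frac{s_i}{d_i}=\sum_{i=1}^nt_i\Big(\frac1{d_i}-\frac1{d_{i-1}}\Big)\le\sum_{i=1}^n(d_i+\cdots+d_n)\Big(\frac1{d_i}-\frac1{d_{i-1}}\Big)=n .
	\]
	The map $t\mapsto s$ preserves volume, and the simplex so obtained has volume $\frac{n^n}{n!}\prod_id_i\le\prod_i\e d_i$.
\end{proof}

\end{document}
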